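# On the exponent of level repulsion in the strongly localized regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work suggests that the symmetry parameter $\beta$ governs the smallest spacings of energy levels and transmission parameters even under strong localization. We prove this for the two-dimensional Anderson, magnetic and Ando models ($\beta=1,2,4$), in which only the site energies are random. In every sufficiently large square sample and at every disorder strength, a spacing smaller than $\zeta$ occurs with probability $O(\zeta^{\beta+1})$. Above a disorder threshold that does not depend on the size, the exponent is exact: the spacing density divided by $\zeta^\beta$ has a finite positive limit.

---

Markoš and Schweitzer [1] have studied how the transmission parameters $x_1\le x_2\le\dots$ of a disordered sample approach each other. In the Dorokhov-Mello-Pereyra-Kumar equation [2], their repulsion is fixed by the symmetry parameter $\beta$. The generalization of this equation to strong disorder [3] contains instead an exponent $\gamma\ll1$. Simulations of small squares nevertheless indicated that $p(\Delta)\sim\Delta^\beta$ for the smallest values of $\Delta\propto x_2-x_1$, and that $p(s)\sim s^\beta$ for the energy level spacing $s$. This limit is hard to reach numerically. For the Ando model, the slopes fitted in Ref. [1] lie between 3.0 and 4.8, whereas the law requires 5. Douglas, Markoš and Muttalib [4] later supported the law for $\beta=1$, assuming random phases and negligible fluctuations.

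Rigorous results are weaker or concern other regimes. Minami's estimate [5] bounds the probability of a level spacing below $\zeta$ by $C\zeta$ [6], which does not imply repulsion. Repulsion has been proved for Wigner matrices [7], and orthogonal-ensemble statistics in three or more dimensions when the disorder tends to zero with growing size [8]. Goldsheid and Sodin [9] showed that the transfer matrix of a sufficiently long real strip has a bounded density. This cannot hold for a square, which has fewer site energies than the transfer matrix has parameters.

The exponent $\beta$ is usually explained by the count of von Neumann and Wigner [10]: a degeneracy imposes $\beta+1$ conditions. The count requires that these conditions be independent, which is Arnold's transversality hypothesis [11]. For diagonal disorder the hypothesis can fail, for instance when two eigenfunctions have disjoint supports. We show in this paper that such failures are too rare to affect the exponent. This proves the law for all three symmetry classes and for both kinds of spacing.

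We consider sites $z=(j,y)$, with column $j=1,\dots,L$ and row $y$ taken modulo $L$. The $n=L^2$ site energies $v_z$ are independent and uniform in $[-W/2,W/2]$. Wave functions take values in $\mathbb K=\mathbb R,\mathbb C,\mathbb H$ for $\beta=1,2,4$. Scalars act from the right, dimensions of eigenspaces are taken over $\mathbb K$, and Kramers doublets are counted once. The Hamiltonian is

$$
(H\psi)(j,y)=v_{j,y}\psi(j,y)+\psi(j+1,y)+\psi(j-1,y)+g_j\psi(j,y+1)+\bar g_j\psi(j,y-1).\tag{1}
$$

The three models are as follows.

- For $\beta=1$, $g_j$ is a positive constant.
- For $\beta=2$, $g_j=e^{i\phi j}$, with $\phi\notin\pi\mathbb Z$ and $e^{i\phi L}=1$.
- For $\beta=4$ we take the Ando model [12], with hoppings $V_1+V_2\mathbf i=e^{\theta\mathbf i}$ and $V_1+V_2\mathbf j$, where $V_1V_2\ne0$. Removing the first hopping by a gauge transformation gives (1) with $g_j=V_1+V_2e^{2j\theta\mathbf i}\mathbf j$.

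Any three consecutive $g_j$ span the same real space $\mathcal G$, namely $\mathbb R$, $\mathbb C$ or $\mathrm{span}(1,\mathbf j,\mathbf k)$. Hence

$$
1\in\mathcal G=\bar{\mathcal G},\qquad \mathrm{span}(\mathcal G\mathcal G)=\mathbb K.\tag{2}
$$

The energy levels $\varepsilon_a$ are those of the torus. In the Ando model the bonds between columns $L$ and $1$ then carry a unit quaternion. As in Ref. [1], $p(s)$ is the density of the spacings of consecutive levels in $[-1/2,1/2]$.

For transport we attach an ideal one-dimensional lead to both ends of every row and work at zero energy. The transfer matrix maps the initial data of a solution (columns $1,0$) to its final data (columns $L+1,L$):

$$
T=T_L\cdots T_1,\qquad T_j=\begin{pmatrix}-H_j&-1\\1&0\end{pmatrix},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.\tag{3}
$$

Here $H_j$ is the block of $H$ in column $j$, and $T_j^*JT_j=J$. By the polar decomposition [13], $T^*T$ has orthonormal eigenvectors $q_a,Jq_a$ with eigenvalues $e^{x_a},e^{-x_a}$, where $0\le x_1\le\dots\le x_L$. The transmission eigenvalues are $\cosh^{-2}(x_a/2)$.

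**Theorem.** *There is an absolute constant $L_0$ such that the following holds in all three models for $L\ge L_0$.*

*(a) For every $W>0$, the probability that two of the $\varepsilon_a$, or two of the $x_a$, differ by at most $\zeta$ is at most $C\zeta^{\beta+1}$.*

*(b) There is a $W_0$, depending on the hopping parameters but not on $L$, such that for $W\ge W_0$*

$$
p(\Delta)=A\Delta^\beta\,[1+o(1)],\qquad p(s)=A's^\beta\,[1+o(1)]\tag{4}
$$

*as $\Delta,s\to0$, with $0<A,A'<\infty$.*

The constants $A,A',C,c$ may depend on $L$, $W$ and the hopping. Normalizing the spacings by their means changes only these constants.

We treat the two problems together. For levels, let $M=H$ and $\mu_a=\varepsilon_a$, and call any orthonormal pair $\Psi=(q_1,q_2)$ a *frame*. For transport, let $M=T^*T$ and $\mu_a=e^{x_a}$, and require of a frame that $q_1,q_2,Jq_1,Jq_2$ be orthonormal. In both cases a frame remains a frame after right multiplication by a unitary $2\times2$ matrix. We measure transversality by

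$$
d(v)=\min_{\mu,\Psi}\Big\{\|(M-\mu)\Psi\|+\big|\nabla_v\,(q_1^*Mq_1-q_2^*Mq_2)\big|\Big\}.\tag{5}
$$

The gradient is taken at fixed $\Psi$, and for transport we restrict to $\mu\ge1$. The function $d$ is semialgebraic and locally Lipschitz. The central estimate is the following.

**Proposition.** *For $L\ge L_0$ and every $W$, $\ \mathbb P(d\le\delta)\le C\delta^{11}$.*

We first deduce part (a). Put $\Gamma(v)=\min_a(\mu_{a+1}-\mu_a)$ and $\Sigma=\{\Gamma=0\}\subset\mathbb R^n$. We claim that $\Sigma$ has codimension at least $\beta+1$.

The $\delta$-neighborhood of $\{d=0\}$ has volume $O(\delta^{11})$ in every cube, so this set has codimension at least 11. The rest of $\Sigma$ splits into finitely many $C^1$ cells, on each of which one can choose $C^1$ functions $\mu,\Psi$ with $M\Psi=\mu\Psi$ [14]. Differentiation along a cell gives $\Psi^*\dot M\Psi=\dot\mu\,1$. Its tangent vectors therefore lie in the kernel of the map from $\dot v$ to the traceless part of $\Psi^*\dot M\Psi$. This map is onto the $(\beta+1)$-dimensional space of traceless Hermitian matrices. Otherwise we could diagonalize a nonzero matrix orthogonal to its range, rotate $\Psi$ accordingly, and obtain $d=0$. The claim follows.

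Next we show that, for $\delta\le1$,

$$
d(v)\ge\delta,\quad\Gamma(v)\le\zeta\le c\delta^2\quad\Longrightarrow\quad\mathrm{dist}(v,\Sigma)\le4\zeta/\delta.\tag{6}
$$

Let $v'$ minimize $\Gamma(v')+\delta|v'-v|/4$. Then $|v'-v|\le4\zeta/\delta$ and $\Gamma(v')\le\zeta$, so $d(v')-\Gamma(v')\ge\delta/2$ if $c$ is small. Suppose that $v'\notin\Sigma$, and insert the eigenvectors of the closest pair into (5). First-order perturbation theory gives a direction in which their gap decreases at a rate of at least $\delta/2$. This remains true if $x_1=0$, because the one-sided derivative of $\mu_1$ is then at least $q_1^*\dot Mq_1$. Such a direction contradicts minimality, so $v'\in\Sigma$.

We now use the tube estimate of Wongkew [15]. For a real algebraic set of codimension at least $k$, the points of a ball of radius $\delta$ within distance $\epsilon$ of the set have volume at most $C\epsilon^k\delta^{n-k}$. The constant depends only on $n$ and the degrees. We apply this to the Zariski closure of $\Sigma$, which has the same dimension as $\Sigma$.

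By the Lipschitz property and the Proposition in a larger cube, the potentials with $\delta\le d<2\delta$ are covered by $C\delta^{11-n}$ balls of radius $\delta$. For $\delta=1$ we include all potentials with $d\ge1$. Summing over dyadic $\delta\ge\sqrt{\zeta/c}$ gives

$$
\mathbb P(\Gamma\le\zeta)\le C\zeta^{11/2}+C\sum_\delta\delta^{11-n}\Big(\frac\zeta\delta\Big)^{\beta+1}\delta^{n-\beta-1}\le C\zeta^{\beta+1},
$$

since $11>2\beta+2$. This proves (a).

The proof of the Proposition needs three lemmas. The first is a standard estimate. We write $\|P\|$ for the largest absolute value of a coefficient of a polynomial $P$.

**Lemma 1.** *If a real polynomial $P\not\equiv0$ has degree at most $D$ in each $v_z$, then $\mathbb P(|P|\le\eta\|P\|)\le C\eta^{1/(D+1)}$.*

*Proof.* It suffices to show $\langle|P|^{-\alpha}\rangle\le C\|P\|^{-\alpha}$ for $\alpha=1/(D+1)$. In one variable, write $P=P_0\prod(t-t_i)$, so that $\|P\|\le C|P_0|\prod(1+|t_i|)$. By Hölder's inequality we need only bound the averages of $[(1+|t_i|)/|t-t_i|]^{\alpha D}$. They are uniformly bounded because $\alpha D<1$. In several variables, average over one variable and apply induction to the coefficient polynomial that contains the largest coefficient of $P$. ∎

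Suppose now that $d(v)\le\delta$, with $\delta$ small, and take a minimizer in (5). For levels, let $u=(q_1,q_2)$ and $Q=\sigma_z$. For transport, differentiating one factor in (3) and using $T_j^*JT_j=J$ gives

$$
q^*\frac{\partial M}{\partial v_z}q=-2\,\mathrm{Re}\,\overline{\chi(z)}\psi(z),\tag{7}
$$

where $\psi$ and $\chi$ are the solutions with initial data $q$ and $JMq$. In this case let $u$ consist of the four solutions with initial data $q_1,Jq_1,q_2,Jq_2$, and let $Q=\sigma_x\oplus(-\sigma_x)$. In both problems $u(z)$ is a row vector, and

$$
X(z,z'):=u(z)\,Q\,u(z')^*\quad\text{satisfies}\quad|X(z,z)|\le C\delta\ \text{ for all }z.\tag{8}
$$

We shall show that the off-diagonal elements of $X$ are rarely small, and that they make the diagonal elements sensitive to the disorder.

For a unit vector $\kappa$, the function $f^0=u\kappa$ belongs to an approximate solution $f$ of a linear system $\mathcal L(v,\nu)f=0$ with a single real parameter $\nu$. For levels, $f=f^0$, $\mathcal L=H-\nu$ and $\nu=\mu$.

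For transport, let $q$ be the initial data of $f^0$. Let $f^1,f^2,f^3$ be the solutions with initial data $Jq$, $JMq$ and $JMJq$. We have $MJ=JM^{-1}$ and $TJM=JT$, and $(M+M^{-1}-\nu)q=O(\delta)$ with $\nu=\mu+1/\mu$. Up to $O(\delta)$, the data $\mathbf f^i$ at the two ends therefore obey

$$
\begin{aligned}
\text{left:}&\quad\mathbf f^1=J\mathbf f^0,&\mathbf f^3+\nu\mathbf f^0&=-J\mathbf f^2,\\
\text{right:}&\quad\mathbf f^2=J\mathbf f^0,&\mathbf f^3&=J\mathbf f^1.
\end{aligned}\tag{9}
$$

The system $\mathcal L$ consists of (9) and the equations $(Hf^i)(z)=0$. The relations (9) express $f$ in columns $0$ and $L+1$ through its values at the adjacent site of the same row. In both problems $\nu$ is bounded, $\|f\|\ge1$ and $\|\mathcal Lf\|\le C\delta$.

Set $k=1485$ and $w=18k$. A *window* consists of $w$ consecutive rows in two adjacent columns chosen among $2,\dots,L-1$. The next lemma is a probabilistic unique continuation estimate. Estimates of this kind, and net arguments for eigenvectors, appear in Ref. [16].

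**Lemma 2.** *Let $S$ be a window and let $\nu$ range over a compact interval. The probability that $\|\mathcal Lf\|\le\eta$ and $\|f^0|_S\|\le\eta$ for some $\nu$ and some unit vector $f$ is at most $C\eta^{44}$.*

*Proof.* We may assume that $\eta$ is small. Divide the rows of $S$ into $2k$ bands of nine rows. Each band contains a site $b$ with $|f(b)|\ge c$ in its rows 3 to 6 and in columns $2,\dots,L-1$. Indeed, if $f$ were small on all these sites, the equations in columns $2$ and $L-1$ would make it small on the whole of rows 4 and 5. Solving the equations row by row would then make it small everywhere.

There are finitely many choices for the set $B$ of these $2k$ sites, and $\nu$ can be rounded to one of $C/\eta$ values. Fix both. Let $\mathcal R$ be the real matrix obtained from $\mathcal L$ by deleting the equations at $B$ and adding the equations $f^0|_S=0$. It does not depend on the $v_b$, and $\|\mathcal Rf\|\le C\eta$.

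We claim that $\mathcal R$ is injective for some real potential. Keep in each band a subgraph containing $b$. Divide the equation at every other site by $v_z$, and let these $v_z\to\infty$. In the limit, a null vector vanishes off the subgraphs. Since injectivity is an open condition, it suffices to prove it in this limit.

For levels, keep the shortest horizontal segment containing $b$ and the two sites of $S$ in its row. The recursion started from these two sites gives $f=0$ on the segment.

For transport, let $b$ lie in row $y$. Keep the whole row $y-2$ together with a hook. The hook leaves that row at $o=(2,y-2)$, goes up to $(2,y)$, right through $b$ to $(L-1,y)$, up to $(L-1,y+2)$, and left to $(1,y+2)$. Different bands give nonadjacent trees, and each tree consists of four chains:

- I, from the left lead of row $y+2$ to $b$;
- II, from $b$ to $o$;
- III, from the left lead of row $y-2$ to $o$;
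- IV, from $o$ to the right lead.

Choose the potential on II so large that a solution vanishing at $b$ and $o$ vanishes on II. By the equation at $o$, a component that vanishes on two of II, III and IV also vanishes on the third.

The component $f^0$ vanishes on I and IV, since each contains two consecutive sites of $S$. Hence it vanishes on II and III. By (9), $f^1$ vanishes on I and III, and hence on II and IV. By (9) again, $f^2$ and $f^3$ vanish on IV, and in particular at $o$.

On I and III their initial data satisfy $\mathbf f^3=-J\mathbf f^2$. After the hoppings of such a chain are gauged to be real, the value at its inner end is a nonzero real linear form in the initial data. This form vanishes on both $\mathbf f^2$ and $J\mathbf f^2$ only if $\mathbf f^2=0$. Thus $f^2$ and $f^3$ vanish on III, then on II, and finally on I. The claim is proved.

Consequently, $\det\mathcal R^{\mathsf T}\mathcal R$ is a nonzero polynomial in $v$. By continuity, its norm is bounded below uniformly in $\nu$. Each $v_z$ enters at most 16 rows of $\mathcal R$, so the degree in each variable is at most 32. If $\mathcal R$ has $k$ singular values below $\eta^{1/2}$, the determinant is at most $C\eta^k$. By Lemma 1 this has probability at most $C\eta^{k/33}=C\eta^{45}$.

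Otherwise, $f$ lies within $C\eta^{1/2}$ of a real subspace of dimension less than $k$ that does not depend on the $v_b$. Cover the unit ball of this subspace by $C\eta^{-k/2}$ balls of radius $\eta^{1/2}$. For each ball, the deleted equations and $|f(b)|\ge c$ confine every $v_b$ to an interval of length $C\eta^{1/2}$. This case has probability at most $C\eta^{-k/2}\eta^{k}$. Summing over $\nu$ and $B$ completes the proof. ∎

The symmetry class enters through the last lemma. It is a local relative of the Lie algebra computation of Goldsheid and Margulis [17]. Put $m=8w+1$.

**Lemma 3.** *Prescribe $u$ in columns $j_0-1$ and $j_0$, and continue it to the right by $Hu=Eu$. Regard $X$ as a polynomial in the potentials of columns $j_0,\dots,j_0+m-1$, and let $P_y=X(z,z)$ for $z=(j_0+m,y)$. Then*

$$
\big\|X\big((j,y),(j',y+r)\big)\big\|\le C\|P_y\|\qquad\text{for }j,j'\in\{j_0,j_0+1\},\quad2\le r\le2w.
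$$

*The constant does not depend on the prescribed data and is uniform for bounded $E$.*

*Proof.* Relabel the columns so that $j_0=0$, and write $X_r^{jj'}=X((j,y),(j',y+r))$. Call a polynomial *negligible* if its norm is $O(\|P_y\|)$, uniformly in the data. This property survives differentiation, linear combination and multiplication by $v_z-E$. Let $\mathcal A_r(j)$ be the real space of those $\alpha\in\mathbb K$ for which $\mathrm{Re}(X_r^{jj}\alpha)$ is negligible. For $r=0$ we admit only real $\alpha$. By definition, $1\in\mathcal A_0(m)$.

For $j\ge0$ we have $\partial u(j+1,y')/\partial v_{j,y}=-\delta_{yy'}u(j,y)$. If $r\neq0$, the derivatives of $X_r^{j+1,j+1}$ with respect to $v_{j,y}$, to $v_{j,y+r}$ and to both are therefore

$$
-X_r^{j,j+1},\qquad-X_r^{j+1,j},\qquad X_r^{jj}.\tag{10}
$$

If $r=0$, the first two derivatives in $v_{j,y}$ are $-2\,\mathrm{Re}X_0^{j,j+1}$ and $2X_0^{jj}$. In either case, $\alpha\in\mathcal A_r(j+1)$ implies that $\alpha\in\mathcal A_r(j)$, and that $\mathrm{Re}(X_r^{j,j+1}\alpha)$ and $\mathrm{Re}(X_r^{j+1,j}\alpha)$ are negligible.

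The wave equation in the second argument of $X$ reads

$$
X_r^{j,j+1}+X_r^{j,j-1}+(v_{j,y+r}-E)X_r^{jj}+X_{r+1}^{jj}\bar g_j+X_{r-1}^{jj}g_j=0.\tag{11}
$$

Let $j\ge1$ and $\alpha\in\mathcal A_r(j+1)$. Multiply (11) by $\alpha$ from the right and take the real part. The first three terms are negligible. Now differentiate with respect to $v_{j-1,y}$ and $v_{j-1,y+r+1}$. This removes the last term and shows that $\bar g_j\alpha\in\mathcal A_{r+1}(j-1)$.

Using this for three consecutive columns gives $\mathcal G\mathcal A_r(j)\subset\mathcal A_{r+1}(j-4)$ for $j\ge4$. By (2), $\mathcal A_r(m-4r)=\mathbb K$ for $2\le r\le2w$. Hence $X_r^{11}$ is negligible, and by (10) so are $X_r^{01}$, $X_r^{10}$ and $X_r^{00}$. ∎

We can now prove the Proposition. Apply Lemma 2 with $\eta=\delta^{1/4}$ to all windows. Outside an event of probability $C\delta^{11}$, we get $\|u\kappa|_S\|\ge\delta^{1/4}$ for every window $S$ and every unit vector $\kappa$. Since $Q$ is unitary, the block $X_{SS'}=u_SQu_{S'}^*$ has norm at least $\delta^{1/2}$ for any two windows.

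Round the energy and the values of $u$ in columns 1 and 2 with accuracy $\delta$. There are at most $C\delta^{-32L-1}$ outcomes. Fix one, and replace $u$ by the exact solution of the recursion with these data. This changes $X$ by $O(\delta)$. Now $u$ in any column depends only on the potentials to its left.

Cut columns $2,\dots,L-1$ into slabs of $m$ columns, and each slab into blocks of $3m$ rows. For large $L$ there are at least $L^2/(4m^2)$ complete blocks. In the first two columns of each block, place a window $S$ in the middle and a window $S'$ above it, separated by one row.

Condition on the potentials to the left of a slab. For the rows $y$ of $S$, the $P_y$ are then fixed polynomials in the potentials of the block. They have degree at most two in each variable. By Lemma 3 and the bound on $X_{SS'}$, one of them has $\|P_y\|\ge c\delta^{1/2}$, whereas (8) requires $|P_y(v)|\le C\delta$. By Lemma 1, the probability that some $P_y$ of the block has both properties is at most $C\delta^{1/6}$. These events are conditionally independent for different blocks of the slab. Proceeding slab by slab, we obtain

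$$
\mathbb P(d\le\delta)\le C\delta^{11}+C\delta^{\,L^2/(24m^2)-32L-1}.\tag{12}
$$

The second exponent exceeds 11 for $L\ge L_0=4\times10^{13}$. This proves the Proposition.

For part (b) we construct one transversal degeneracy, with site energies bounded independently of $L$. For levels, put $\mathcal N=H-\mu$. For transport, take the pair $(\psi,\chi)$ of (7). Its final data obey $\boldsymbol\chi=J\boldsymbol\psi$, and $Mq=\mu q$ means that its initial data obey $\boldsymbol\chi=\mu J\boldsymbol\psi$. Eliminating columns $0$ and $L+1$ turns these conditions into $\mathcal N(\psi,\chi)=0$, with

$$
\mathcal N=\begin{pmatrix}\mu\Pi_1-\Pi_L&H\\H&\Pi_L-\mu^{-1}\Pi_1\end{pmatrix}.\tag{13}
$$

Here $H$ is restricted to the sample and $\Pi_j$ projects on column $j$. In both problems $\mathcal N$ is Hermitian, its nullity is the multiplicity of $\mu$, and $\partial_\mu\mathcal N$ is definite on its kernel.

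Call $v$ a *regular crossing* at $\mu_0$ if the kernel is two-dimensional and the $2\times2$ Schur complement $\Phi$ of $\mathcal N$ on it has a surjective derivative in $v$. Near such a point, $\Phi=0$ defines a manifold of codimension $\beta+2$ in $(v,\mu)$. Since $\partial_\mu\Phi\ne0$, it projects to a manifold of codimension $\beta+1$ in $v$. The eigenvalues are Lipschitz in $v$, so their gap is at most $\zeta$ on a set of volume at least $c\zeta^{\beta+1}$.

We start from two decoupled chains, called legs, in rows $0$ and $y_*$ and columns $1,\dots,50$. We take $y_*=6$, unless $\beta=2$ and $e^{6i\phi}=-1$, in which case we take $y_*=7$.

For levels, put the potential $-2$ inside each leg and $-1$ at its ends. Each leg then has a constant null vector at $\mu_0=0$.

For transport, regard each leg as a sample of length 50, with potential $1$ in the last column and $0$ elsewhere. A free step is the rotation $J$, so its matrix $T^*T$ is a rotated copy of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. At $\mu_0=(3+\sqrt5)/2$, the null vector $(\psi,\chi)$ is real and has period four along the leg. Moreover $\psi\chi\neq0$ at every site, since both components of the top eigenvector of that matrix are nonzero.

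Join the legs by $2\beta$ nonadjacent rungs. Rung $r$ is a monotone staircase from $(j,0)$ to $(j+4,y_*)$, where $j=6r-4$. It makes two vertical steps in column $j$, one in a column $j'\in[j,j+2]$, one in a column $j''\in[j+2,j+4]$, and the rest in column $j+4$. The product of its hoppings is

$$
U_r=g_j^2\,g_{j'}\,g_{j''}\,g_{j+4}^{\,y_*-4}.
$$

By (2), these products span $\mathbb K$ as $j'$ and $j''$ vary. We can therefore choose the rungs so that the first $\beta$ and the last $\beta$ of the $U_r$ both form real bases of $\mathbb K$.

Eliminating the interior of a rung adds real constants to the potentials at its ends, which we compensate. It also adds a hopping $t_rU_r$ between the ends. The real number $t_r$ is inversely proportional to the determinant of the interior chain. It can take any nonzero value, with nonzero derivative in one of the interior potentials. Finally, shift the potential at the first site of each leg by $\omega_1$ and $\omega_2$. To first order, at $\mu=\mu_0$,

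$$
\Phi_{11}=\rho_0\omega_1,\qquad\Phi_{22}=\rho_0\omega_2,\qquad\Phi_{12}=\sum_r\rho_rt_rU_r,\tag{14}
$$

with nonzero real numbers $\rho_r$.

This linear map is onto. Its kernel contains a vector with all $t_r\neq0$, obtained by choosing the last $\beta$ components generically. By the implicit function theorem, $\Phi$ has regular zeros arbitrarily near the origin with all $t_r\ne0$. Fix one close to the origin. It is a regular crossing of the ladder with finite site energies.

We embed the ladder in the sample by giving all other sites a large potential $R$. For transport we first continue the legs to column $L$ with zero potential. In the level problem, eliminating the other sites adds a term $O(1/R)$, uniformly in $L$ and independent of the ladder potentials. The regular crossing therefore persists for all $R$ above a threshold independent of $L$.

For transport we must also eliminate columns $51,\dots,L$ with an error that does not grow with $L$. Regard $H$ as a complex matrix, acting on spinors if $\beta=4$. The condition at the right end says that $F=\psi+i\chi$ obeys $F_{L+1}=-iF_L$. We claim that

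$$
F_{51}=[-i\Pi+O(1/R)]\,F_{50},\tag{15}
$$

where $\Pi$ projects on the legs. The function $\psi-i\chi$ is treated in the same way.

In these columns $T_j=h^jT_0h^{-j}$, with the diagonal unitary $h=1$, $e^{-i\phi y}$ or $e^{\theta\mathbf i}$. Propagation is therefore governed by powers of $\hat T=h^{-1}T_0$. The solution of $(\hat T-\sigma)(F,F')=(G,G')$ is

$$
F=-(H_0+\sigma h+\sigma^{-1}h^{-1})^{-1}(hG-G'/\sigma),\qquad F'=(h^{-1}F-G')/\sigma.
$$

As $R\to\infty$, this resolvent tends to $(h^{-1}J-\sigma)^{-1}$ on the legs, and to $(G,G')\mapsto(0,-G'/\sigma)$ elsewhere. On fixed contours avoiding the poles of the limit, the error is $O(1/R)$ uniformly in $L$. The poles are $0$ and $\mp i/h'$, where $h'$ runs over the eigenvalues of $h$ on the legs. The groups $-i/h'$ and $+i/h'$ are disjoint, because $V_1\ne0$ for $\beta=4$ and $e^{iy_*\phi}\ne-1$ for $\beta=2$.

Contour integration gives four invariant subspaces of $\hat T$. Up to $O(1/R)$, $E_+$ and $E_-$ consist of the vectors on the legs with $J=-i$ and $J=i$. Likewise $E_s$ and $E_u$ consist of the vectors $(0,F')$ and $(F,0)$ off the legs. The same integrals, with factors $\sigma^{\pm1}$, show that $\hat T|_{E_s}$ and $\hat T^{-1}|_{E_u}$ have norm $O(1/R)$. On $E_\pm$ the conserved form $iJ$ is within $O(1/R)$ of $\pm1$, so all powers of $\hat T$ are uniformly bounded there.

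The condition at the right end defines the graph of a bounded map $\Theta:E_+\oplus E_s\to E_-\oplus E_u$, whose block $E_+\to E_-$ is $O(1/R)$. Propagating back through $l=L-50$ columns replaces $\Theta$ by $\hat T^{-l}\Theta\hat T^{l}$. All four blocks of this map are $O(1/R)$, which proves (15).

The reduced matrix $\mathcal N$ thus differs from that of the ladder by $O(1/R)$, together with its derivatives in $\mu$ and in the ladder potentials. The regular crossing again persists. It involves $x_1$ and $x_2$. Indeed, for $1\le\mu\le\mu_0+1$, the matrix reduced to the legs is $C^1$-close in $\mu$ to that of the decoupled legs. It can be singular only near $\mu_0$, where $\Phi$ is strictly increasing in $\mu$. Hence $M$ has no eigenvalue in $[1,\mu_0)$.

Choose $W_0/2$ larger than the absolute values of all site energies used. For $W\ge W_0$, the integrated spacing distribution $I(\zeta)$ of either problem then satisfies

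$$
c\zeta^{\beta+1}\le I(\zeta)\le C\zeta^{\beta+1}\tag{16}
$$

for small $\zeta$, the upper bound being part (a).

It remains to pass to the density. Up to normalization, $I$ is a finite sum of volumes of bounded sets that depend semialgebraically on $\zeta$ or $e^\zeta$. Such volumes are polynomials in globally subanalytic functions and their logarithms [18]. They are therefore definable in the o-minimal structure $\mathbb R_{\mathrm{an,exp}}$ [19]. A function definable there is $C^1$ and monotone on some interval $(0,\zeta_0)$, and its derivative is again definable [14]. Hence $p=I'$ exists near zero, and $p(\zeta)/\zeta^\beta$ has a limit in $[0,\infty]$. By (16) the limit is finite and positive. This proves (b). The same argument gives $p(\zeta)=O(\zeta^\beta)$ for every $W>0$.

The result has several limitations. The value of $L_0$ comes from crude counting and is far above the sizes simulated in Ref. [1]. For $W<W_0$ we have proved only the upper bound. We have not determined the range in which (4) is accurate. That range must shrink with $L$ wherever the level statistics become Poissonian [5]. The large-$\Delta$ tail discussed in Ref. [1] is not addressed here.

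In summary, diagonal disorder alone produces the full repulsion of the symmetry class in all sufficiently large square samples. Since part (a) is a volume estimate, it holds for every joint distribution of site energies with a bounded, compactly supported density. The exponent $\gamma$ of Ref. [3] may describe intermediate spacings, but no exponent below $\beta$ survives as the spacing tends to zero.

---

[1] P. Markoš and L. Schweitzer, arXiv:1009.0412 (2010).

[2] O. N. Dorokhov, JETP Lett. **36**, 318 (1982); P. A. Mello, P. Pereyra and N. Kumar, Ann. Phys. (N.Y.) **181**, 290 (1988).

[3] K. A. Muttalib and J. R. Klauder, Phys. Rev. Lett. **82**, 4272 (1999); K. A. Muttalib and V. A. Gopar, Phys. Rev. B **66**, 115318 (2002).

[4] A. Douglas, P. Markoš and K. A. Muttalib, arXiv:1303.5140 (2013).

[5] N. Minami, Commun. Math. Phys. **177**, 709 (1996).

[6] A. Klein and S. Molchanov, J. Stat. Phys. **122**, 95 (2006).

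[7] L. Erdős, B. Schlein and H.-T. Yau, arXiv:0811.2591 (2008).

[8] F. Yang and J. Yin, arXiv:2612.36895 (2026).

[9] I. Goldsheid and S. Sodin, arXiv:2012.03017 (2020), Sec. 2.

[10] J. von Neumann and E. Wigner, Phys. Z. **30**, 467 (1929).

[11] V. I. Arnold, Funct. Anal. Appl. **6**, 94 (1972); Y. Colin de Verdière, Comment. Math. Helv. **63**, 184 (1988).

[12] T. Ando, Phys. Rev. B **40**, 5325 (1989).

[13] P. A. Mello and N. Kumar, *Quantum Transport in Mesoscopic Systems* (Oxford Univ. Press, 2004).

[14] L. van den Dries, *Tame Topology and O-minimal Structures* (Cambridge Univ. Press, 1998).

[15] R. Wongkew, Pacific J. Math. **159**, 177 (1993); see also S. Basu and A. Lerario, arXiv:2104.05053 (2021).

[16] J. Ding and C. K. Smart, Invent. Math. **219**, 467 (2020); M. Rudelson and R. Vershynin, Geom. Funct. Anal. **26**, 1716 (2016).

[17] I. Ya. Goldsheid and G. A. Margulis, Russ. Math. Surveys **44**(5), 11 (1989).

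[18] G. Comte, J.-M. Lion and J.-P. Rolin, Illinois J. Math. **44**, 884 (2000).

[19] L. van den Dries, A. Macintyre and D. Marker, Ann. Math. **140**, 183 (1994).
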